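# A Schwarz lemma proof of compactness for hyperbolic Plateau problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that if the Gauss maps of a sequence of k-surfaces $\mathbb D\to\mathbb H^3$ are locally conformal and converge to a locally conformal map, then the surfaces converge smoothly to a k-surface. We give a short proof using only the maximum principle and linear interior estimates. It uses neither pseudoholomorphic curves nor Labourie's compactness, uniqueness and existence theorems. The same argument gives existence, uniqueness and continuous dependence for the asymptotic Plateau problem on the disc, and extends to the plane.

## 1. Introduction

Fix $0<k<1$. Let $X$ be a smooth immersion of an oriented surface in $\mathbb H^3$, with oriented unit normal $N$ and shape operator $A$, so that $dN=dX\circ A$. It is a **k-surface** if $A$ is positive definite, $\det A=k$, and the metric $\mathrm I+\mathrm{III}$ induced by the Gauss lift is complete.

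The **Gauss map** of $X$ sends each point to the endpoint in $\partial_\infty\mathbb H^3=\hat{\mathbb C}$ of the geodesic ray directed by $N$. Given a locally conformal (that is, locally injective holomorphic) map $\varphi$ into $\hat{\mathbb C}$, a **solution for $\varphi$** is a k-surface with Gauss map $\varphi$.

The main theorem of [S1] is its Theorem 1.3:

**Theorem 1 (compactness).** *Let $\varphi_n,\varphi:\mathbb D\to\hat{\mathbb C}$ be locally conformal, with $\varphi_n\to\varphi$ locally uniformly. Let $X_n:\mathbb D\to\mathbb H^3$ be a solution for $\varphi_n$. Then the whole sequence $X_n$ converges in $C^\infty_{\rm loc}$ to a solution for $\varphi$.*

We also reprove the other two results of that paper, Theorems 1.4 and 1.5:

**Theorem 2.** *Every locally conformal $\varphi:\mathbb D\to\hat{\mathbb C}$ has exactly one solution. It depends continuously on $\varphi$, from the locally uniform topology to the $C^\infty_{\rm loc}$ topology.*

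### Previous proofs

Labourie [L2] posed the problem. He proved uniqueness, and existence over relatively compact subdomains. Using pseudoholomorphic curves, he also showed that pointed k-surfaces with bounded base points subconverge modulo reparametrisation, either to a k-surface or to a degenerate "tube" around a geodesic [L1, L2]. Smith [S1] deduced Theorems 1 and 2 from these results, controlling the reparametrisations by quasiconformal mapping theory.

Smith later found an a priori bound in terms of the Kulkarni–Pinkall metric. With it he settled existence for arbitrary data, in $\mathbb H^3$ [S2] and in pinched Cartan–Hadamard manifolds [S3]. He also simplified the proof of Labourie's compactness theorem [S4]. These are the simplest treatments I know. They still take Cheeger–Gromov limits of Gauss lifts.

### What is new

The new contribution is the proof. We keep the given parametrisation and take as unknown the conformal metric that the surface induces at infinity. Two observations do the work.

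1. In this unknown, the equation $\det A=k$ is uniformly elliptic on convex surfaces, with constants depending only on $k$, even where a principal curvature blows up. Convexity itself bounds the second derivatives.
2. The equation obeys a Schwarz lemma, which gives the upper bound, the lower bound, completeness of limits and uniqueness.

| Step | In [S1] | Here |
|---|---|---|
| $C^0$ bound | barriers and a blow-up argument | Schwarz lemma |
| Smooth limit | Labourie's compactness theorem | linear interior estimates |
| Parametrisation | uniformisation, quasiconformal compactness, a covering argument | not needed |
| Limit is immersed | Labourie's dichotomy and a second blow-up | strong maximum principle |
| Uniqueness | Labourie's Theorem A | Schwarz lemma |

The complete proof of Theorem 1 occupies §§2–5. Existence is proved in §6, and §7 extends the results to the plane.

The correspondence between surfaces and metrics at infinity is due to Epstein [E]; see also [KS, EGM, BB]. We derive what we need of it. Quinn [Q] used it to write the k-surface equation, and solved that equation for $k$ near $1$ in quasi-Fuchsian ends. Our Schwarz lemma follows the method of Ahlfors [A], Omori [O] and Yau [Y]. Omori's principle was applied to uniqueness of k-surfaces in [S3]. Comparison with explicit solutions on balls is standard for the Loewner–Nirenberg problem [GLN].

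### Results used without proof

Beyond elementary complex analysis, Theorem 1 needs three textbook facts.

**(F1) Hessian comparison.** On a complete simply connected surface with curvature in $[-1,0]$, the distance $\tau$ from a point has smooth square. Away from that point, $\nabla^2\tau\le\coth\tau\,(g-d\tau\otimes d\tau)$.

**(F2) Linear interior estimates.** Let $w$ be a smooth solution of $\sum a_{ij}w_{ij}=f$ in a plane domain, where the eigenvalues of $(a_{ij})$ lie between two fixed positive constants. Local bounds for $|w|$ and $|f|$ give local $C^{1,\alpha}$ bounds for $w$, with $\alpha>0$ depending only on those constants [GT, Theorem 12.4]. If in addition $a_{ij}$ and $f$ are locally bounded in $C^{l,\alpha}$, then $w$ is locally bounded in $C^{l+2,\alpha}$ [GT, Chapter 6].

**(F3) Strong maximum principle.** Let $w\ge0$ solve a homogeneous linear uniformly elliptic equation on a connected domain, with bounded coefficients and nonpositive zeroth-order coefficient. If $w$ vanishes at a point, then $w\equiv0$ [GT, Theorem 3.5].

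## 2. The equation at infinity

Put
$$c=\frac{1+k}{1-k}>1,\qquad h(\beta)=c-\sqrt{c^2-1+|\beta|^2}\quad(\beta\in\mathbb C),\qquad a=h(0)\in(0,1).$$
Write $dh_\beta:\mathbb C\to\mathbb R$ for the real differential of $h$ at $\beta$. We use the following evident properties.

* On $\mathbb C$, the function $h$ is smooth, concave and $1$-Lipschitz, and $h\le a$.
* We have $h>0$ for $|\beta|<1$, and $h=0$ for $|\beta|=1$.
* We have $|dh_\beta|\le1/c<1$ for $|\beta|\le1$.

Throughout, $\Omega$ is a disc $\mathbb D_r=\{|z|<r\}$ or the plane, and $\Delta=4\partial_z\partial_{\bar z}$. Given a holomorphic function $q$ and a smooth metric $g=e^{2u}|dz|^2$ on $\Omega$, set
$$H=4e^{-2u}u_{z\bar z},\qquad Q=u_{zz}-u_z^2-q,\qquad \beta=4e^{-2u}Q.\tag{1}$$
The curvature of $g$ is $-H$.

**Definition.** The metric $g$ is a **$q$-metric** if
$$H=h(\beta)\quad\text{and}\quad|\beta|\le1.\tag{2}$$
It is **strict** if $|\beta|<1$ everywhere, or equivalently if $H>0$ everywhere.

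In particular, every $q$-metric has curvature in $[-a,0]$.

Regard $\mathbb H^3$ as the future unit hyperboloid in Minkowski space, whose inner product has signature $(-,+,+,+)$ and is extended complex bilinearly. Ideal points are future null rays, and the Gauss map of $X$ is the ray through $X+N$.

For a locally conformal $\varphi:\Omega\to\hat{\mathbb C}$, let $q=\frac12S\varphi$ be half its Schwarzian derivative, and put
$$\xi=\frac1{2|\varphi'|}\bigl(1+|\varphi|^2,\ 2\operatorname{Re}\varphi,\ 2\operatorname{Im}\varphi,\ |\varphi|^2-1\bigr).$$
This is the null lift of $\varphi$ with $\langle d\xi,d\xi\rangle=|dz|^2$. It is smooth at poles, because replacing $\varphi$ by $1/\varphi$ only changes the signs of the last two coordinates.

Locally, $s_1=(\varphi')^{-1/2}$ and $s_2=\varphi s_1$ solve $s''=-qs$. The coordinates of $\xi$ are linear combinations of the products $s_i\bar s_j$. Hence $\xi_{zz}=-q\xi$.

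**Lemma 1.** *Solutions for $\varphi$ correspond bijectively to complete strict $q$-metrics. The solution corresponding to $e^{2u}|dz|^2$ is*
$$X=2e^{-2u}\psi_{z\bar z}+\tfrac12(1-H)\psi,\qquad\text{where }\psi=e^u\xi.\tag{3}$$

*Proof.* First let $u$ be any smooth function. The null map $\psi=e^u\xi$ induces the metric $g=e^{2u}|dz|^2$, so $\langle\psi_z,\psi_z\rangle=0$ and $\langle\psi_z,\psi_{\bar z}\rangle=\frac12e^{2u}$. From $\xi_{zz}=-q\xi$ we get
$$\psi_{zz}=2u_z\psi_z+Q\psi.$$

Let $\eta$ be the unique null vector orthogonal to the image of $d\psi$ with $\langle\psi,\eta\rangle=-2$. Then $\eta_z$ is orthogonal to $\psi$ and $\eta$, so $\eta_z=\lambda\psi_z+\mu\psi_{\bar z}$ for some functions $\lambda,\mu$. Since
$$\langle\eta_z,\psi_z\rangle=-\langle\eta,\psi_{zz}\rangle=2Q,$$
we have $\mu=\beta$. Taking inner products with $\psi,\eta,\psi_z,\psi_{\bar z}$ shows that
$$\psi_{z\bar z}=\tfrac14e^{2u}(\lambda\psi+\eta).$$
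Comparing the $\psi_z$-components of $(\psi_{zz})_{\bar z}=(\psi_{z\bar z})_z$ gives $2u_{z\bar z}=\frac12e^{2u}\lambda$. So $\lambda=H$.

Thus (3) says $X=\frac12(\psi+\eta)$, and
$$d\eta=d\psi\circ B,\qquad\text{where $B$ has eigenvalues } b_\pm=H\pm|\beta|.$$

*Convexity.* Let $X$ be an immersion with $A>0$ and Gauss map $\varphi$. Then $X+N=e^u\xi=\psi$ for a unique smooth $u$. Since $d\psi=dX\circ(1+A)$, we have $\eta=X-N$. Hence $B=(1+A)^{-1}(1-A)$, and $|b_\pm|<1$.

Conversely, let $u$ be any function for which $|b_\pm|<1$. Then $X=\frac12(\psi+\eta)$ is an immersion in $\mathbb H^3$, with unit normal $N=\frac12(\psi-\eta)$, Gauss map $\varphi$, and shape operator $A=(1+B)^{-1}(1-B)>0$. This $N$ is the oriented normal, because $\varphi$ preserves orientation and $\det(1+A)>0$.

*Completeness.* For these immersions, $g=\mathrm I((1+A)\cdot,(1+A)\cdot)$ lies between $\mathrm I+\mathrm{III}$ and $2(\mathrm I+\mathrm{III})$. So the two notions of completeness agree.

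*The equation.* The condition $\det A=k$ reads $(1-b_+)(1-b_-)=k(1+b_+)(1+b_-)$. It rearranges to $(c-b_+)(c-b_-)=c^2-1$, that is,
$$(c-H)^2=c^2-1+|\beta|^2.$$
If $|b_\pm|<1$, then $|\beta|<1$ and $H<c$, so this equation says that $g$ is a strict $q$-metric. Conversely, a strict $q$-metric has $0<H\le(1-|\beta|)/c$, and hence $|b_\pm|<1$. ∎

## 3. The Schwarz lemma

For $g=e^{2u}|dz|^2$ and a real function $\rho$, write
$$\Delta_g\rho=4e^{-2u}\rho_{z\bar z},\qquad T\rho=4e^{-2u}(\rho_{zz}-2u_z\rho_z).$$
The Hessian of $\rho$ with respect to $g$ has components $\nabla^2\rho(\partial_z,\partial_{\bar z})=\rho_{z\bar z}$ and $\nabla^2\rho(\partial_z,\partial_z)=\rho_{zz}-2u_z\rho_z$. Its eigenvalues are therefore $\frac12(\Delta_g\rho\pm|T\rho|)$.

Let $\tilde g=\rho^{-2}g$ with $\rho>0$, and let $\tilde q$ be holomorphic. Substituting $\tilde u=u-\log\rho$ in (1) gives
$$\begin{aligned}\tilde H&=\rho^2H+|\nabla\rho|_g^2-\rho\,\Delta_g\rho,\\ \tilde\beta&=\rho^2\beta-\rho\,T\rho-4\rho^2e^{-2u}(\tilde q-q).\end{aligned}\tag{4}$$

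**Lemma 2 (Schwarz lemma).** *Let $g=e^{2u}|dz|^2$ be a complete $q$-metric on $\Omega$. Let $\tilde g$ be a smooth conformal metric on $\Omega$, not necessarily complete.*

*(a) If $\tilde g$ has constant curvature $-a$, then $\tilde g\le g$.*

*(b) If $\tilde g$ is a $\tilde q$-metric and $4e^{-2u}|\tilde q-q|\le\delta$ for a constant $\delta$, then $\tilde g\le(1+\delta/a)\,g$.*

*Proof.* Write $\tilde g=\rho^{-2}g$, and let $m=\inf\rho\ge0$. By (F1), the function $f=\log\cosh\tau\ge0$ on $(\Omega,g)$ is smooth and proper, with $|\nabla f|_g\le1$ and $\nabla^2f\le g$.

Let $p_j$ be a minimum point of $\rho+f/j$. Since $\rho(p_j)\le\rho(p)+f(p)/j$ for every $p$, we have $\rho(p_j)\to m$. At $p_j$, the first and second derivative tests give
$$|\nabla\rho|_g\le1/j,\qquad\Delta_g\rho-|T\rho|\ge-2/j.$$
By the first line of (4),
$$\tilde H+\rho\,|T\rho|\le\rho^2H+o(1)\qquad\text{at }p_j.\tag{5}$$

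(a) Here $\tilde H=a$ and $H\le a$. So (5) gives $a\le m^2a$, that is, $m\ge1$.

(b) We may assume $m<1$, so that $\rho(p_j)<1$ for large $j$. Use the second line of (4) with the Lipschitz bound for $h$, and then the concavity of $h$. At $p_j$ this gives
$$\tilde H+\rho|T\rho|=h(\tilde\beta)+\rho|T\rho|\ \ge\ h(\rho^2\beta)-\rho^2\delta\ \ge\ \rho^2H+(1-\rho^2)a-\rho^2\delta.$$
Comparing with (5), we obtain $(1-m^2)a\le m^2\delta$. Thus $m^2\ge a/(a+\delta)$. ∎

The metric
$$\gamma_r=\frac{4r^2\,|dz|^2}{a\,(r^2-|z|^2)^2}$$
on $\mathbb D_r$ has $H=a$ and $u_{zz}=u_z^2$. It is therefore a complete strict $0$-metric. It also satisfies $4e^{-2u}\le ar^2$.

**Corollary 3.**

*(i) There is at most one complete $q$-metric on $\Omega$.*

*(ii) Every complete $q$-metric $g$ on $\mathbb D$ satisfies $g\ge\gamma_1$.*

*(iii) Every $q$-metric $g$ on $\mathbb D_r$ satisfies $g\le\bigl(1+r^2\sup_{\mathbb D_r}|q|\bigr)\gamma_r$.*

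*Proof.* For (i), apply (b) with $\delta=0$ in both directions. For (ii), apply (a). For (iii), apply (b) with $\gamma_r$ as the complete metric and $\delta=ar^2\sup_{\mathbb D_r}|q|$. ∎

## 4. Two local lemmas

**Lemma 4.** *Let $q_n\to q$ locally uniformly. Let $e^{2u_n}|dz|^2$ be $q_n$-metrics, with $u_n$ locally uniformly bounded. Then a subsequence converges in $C^\infty_{\rm loc}$ to a $q$-metric.*

*Proof.* We drop the index. All bounds below are local and independent of $n$.

By (2), $0\le\Delta u\le e^{2u}$, so (F2) bounds $Du$. Again by (2),
$$|u_{zz}|\le|u_z|^2+|q|+\tfrac14e^{2u}.$$
Hence $D^2u$ is bounded.

Let $\partial$ be either real coordinate derivative, and let $w=\partial u$. Differentiating $\Delta u=e^{2u}h(\beta)$ gives
$$\Delta w-dh_\beta(4w_{zz})=2e^{2u}\bigl(h(\beta)-dh_\beta(\beta)\bigr)w-4\,dh_\beta(2u_zw_z+\partial q).$$
At a covector $\zeta\in\mathbb R^2=\mathbb C$, the left side has symbol $|\zeta|^2-dh_\beta(\bar\zeta^{\,2})$. This lies between $(1-1/c)|\zeta|^2$ and $(1+1/c)|\zeta|^2$.

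The coefficients and the right side are smooth functions of $u,Du,D^2u,q,Dq$, so they are bounded. By (F2), $w$ is bounded in $C^{1,\alpha}$, and hence $u$ is bounded in $C^{2,\alpha}$. For each $l\ge2$, the second part of (F2) improves a $C^{l,\alpha}$ bound for $u$ to a $C^{l+1,\alpha}$ bound.

The Arzelà–Ascoli theorem gives a smoothly convergent subsequence, and (2) passes to the limit. ∎

The next lemma plays the role of Labourie's dichotomy.

**Lemma 5.** *A $q$-metric on $\Omega$ is either strict or has $H\equiv0$.*

*Proof.* It suffices to show that the zero set of $H\ge0$ is open. Suppose $H(p)=0$. Then $|\beta(p)|=1$, so $Q$ has a smooth logarithm near $p$.

Since $q$ is holomorphic,
$$Q_{\bar z}=u_{zz\bar z}-2u_zu_{z\bar z}=\tfrac14e^{2u}H_z.$$
Thus $(\log Q)_{\bar z}=H_z/\beta$. Applying $\partial_z$ and taking real parts, we get
$$(\log|Q|)_{z\bar z}=\operatorname{Re}\,(H_z/\beta)_z.$$

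By (2), $|\beta|^2=1-2cH+H^2$. Hence $\log|4Q|=2u+\ell(H)$, where $\ell(t)=\frac12\log(1-2ct+t^2)$. As $2u_{z\bar z}=\frac12e^{2u}H$, the last display becomes
$$-\ell'(H)H_{z\bar z}+\operatorname{Re}\frac{H_{zz}}{\beta}-\operatorname{Re}\Bigl[\Bigl(\ell''(H)H_{\bar z}+\frac{\beta_z}{\beta^2}\Bigr)H_z\Bigr]-\frac12e^{2u}H=0.$$
Regard this as a linear equation for $H$ with smooth coefficients. It is uniformly elliptic near $p$, because $-\ell'(0)=c>1=1/|\beta(p)|$. By (F3), $H$ vanishes near $p$. ∎

## 5. Proof of Theorem 1

**Proposition 6.** *Let $q_n\to q$ locally uniformly on $\mathbb D$, and let $g_n$ be complete $q_n$-metrics. Then $g_n$ converges in $C^\infty_{\rm loc}$ to a complete strict $q$-metric.*

*Proof.* For every $r<1$, Corollary 3 gives
$$\gamma_1\le g_n\le\Bigl(1+r^2\sup_{\mathbb D_r}|q_n|\Bigr)\gamma_r\qquad\text{on }\mathbb D_r.$$
By Lemma 4, every subsequence has a further subsequence converging to a $q$-metric $g=e^{2u}|dz|^2$.

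Since $g\ge\gamma_1$, this limit is complete. By Corollary 3(i), it does not depend on the subsequence. So the whole sequence converges to $g$.

The inequality $g\ge\gamma_1$ also shows that $u\to+\infty$ at $\partial\mathbb D$. Thus $u$ is not harmonic, so $H\not\equiv0$. By Lemma 5, $g$ is strict. ∎

*Proof of Theorem 1.* Locally uniform convergence of holomorphic maps implies convergence of all derivatives. Since $\varphi$ is locally conformal, the associated data satisfy $q_n\to q$ and $\xi_n\to\xi$ in $C^\infty_{\rm loc}$.

By Lemma 1, $X_n$ corresponds to a complete $q_n$-metric $g_n$. By Proposition 6, $g_n$ converges smoothly to a complete strict $q$-metric. By Lemma 1 again, this metric corresponds to a solution $X$ for $\varphi$. Formula (3) shows that $X_n\to X$ in $C^\infty_{\rm loc}$. ∎

## 6. Proof of Theorem 2

Uniqueness follows from Lemma 1 and Corollary 3(i). Continuous dependence is Theorem 1.

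For existence, let $E$ be the set of holomorphic functions $q$ on $\mathbb D$ that admit a complete strict $q$-metric. By Lemma 1, we must show that $E$ contains every holomorphic function. By Proposition 6, $E$ is closed, so it suffices to show that it is dense.

**Step 1: closed surfaces.** Let $\Sigma=\mathbb D/\Gamma$ be a closed hyperbolic surface, and suppose that $q\,dz^2$ is $\Gamma$-invariant. We show that $q\in E$.

For a $\Gamma$-invariant metric, formula (4) with background metric $\gamma_1$ shows that $H$ and $|\beta|$ descend to $\Sigma$. So (2) is an equation on $\Sigma$.

Let $J$ be the set of $t\in[0,1]$ for which there is a $\Gamma$-invariant strict $tq$-metric. Such metrics are complete, since $\Sigma$ is compact. The metric $\gamma_1$ shows that $0\in J$, and $J$ is closed by Proposition 6.

To see that $J$ is open, linearise $u\mapsto H-h(\beta)$ at a solution. The result is
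$$Lw=\Delta_gw-dh_\beta(Tw)-2\bigl(h(\beta)-dh_\beta(\beta)\bigr)w.$$
This operator is elliptic, as in Lemma 4. Its zeroth-order coefficient is negative, because concavity gives $h(\beta)-dh_\beta(\beta)\ge h(0)>0$. Hence $L:C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is injective by the maximum principle. It has index zero, so it is an isomorphism.

The implicit function theorem gives $C^{2,\alpha}$ solutions for nearby $t$. They satisfy $|\beta|<1$ by compactness of $\Sigma$, and they are smooth by elliptic regularity [GT, Lemma 17.16]. Thus $J=[0,1]$, and $q\in E$.

**Step 2: Poincaré series.** Let $q$ be a polynomial. For $n\ge2$, let $F_n$ be the regular hyperbolic $4n$-gon centred at $0$ with angles $\pi/(2n)$. It is a fundamental domain for a closed surface group $\Gamma_n$. Its inradius $\operatorname{arcosh}\cot\frac{\pi}{4n}$ tends to infinity. Put
$$q_n=\sum_{\sigma\in\Gamma_n}(q\circ\sigma)\,(\sigma')^2.$$

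With respect to Euclidean area, $\int_{F}|q\circ\sigma|\,|\sigma'|^2=\int_{\sigma F}|q|$ for every tile $F$. So the series converges absolutely in $L^1$ on each tile, and hence locally uniformly. The differential $q_n\,dz^2$ is $\Gamma_n$-invariant, so $q_n\in E$ by Step 1. Moreover,
$$\int_{F_n}|q_n-q|\le\int_{\mathbb D\setminus F_n}|q|\longrightarrow0.$$
By the mean value property, $q_n\to q$ locally uniformly. Thus $E$ contains all polynomials, and so it is dense. ∎

## 7. A complement: the plane

This section is not needed for Theorems 1 and 2.

**Theorem 3.** *Every locally conformal $\varphi:\mathbb C\to\hat{\mathbb C}$ with nonconstant Schwarzian derivative has exactly one solution. Within this class of maps, the solution depends continuously on $\varphi$.*

Existence and uniqueness are due to Smith [S2, Theorem 1.3.2]. Continuity is stated as unknown in Remark 1.3.1 of the arXiv version of [S2]. I do not know an explicit earlier proof of it, although it is closely related to the stability theorem of [S3].

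*Proof.* Uniqueness follows from Lemma 1 and Corollary 3(i).

Let $q$ be entire and nonconstant, and let $q_n\to q$ locally uniformly. Let $g_n=e^{2u_n}|dz|^2$ be complete $q_n$-metrics on $\mathbb D_{R_n}$, where $3\le R_n\le\infty$ and $R_n\to\infty$. We claim that a subsequence converges smoothly to a complete strict $q$-metric on $\mathbb C$.

The claim implies the theorem. For existence, take $q_n=q$ and $R_n=n$, and obtain $g_n$ from Theorem 2 after rescaling. For continuity, take $R_n=\infty$, and use uniqueness and (3).

By Corollary 3(iii), the $u_n$ are locally uniformly bounded above. Hence the $\Delta u_n$ are locally uniformly bounded.

For a lower bound, fix a smooth function $s$ on $\mathbb C$ equal to $-\log(|z|\log|z|)$ for $|z|\ge2$. The metric $\tilde g=e^{2s}|dz|^2$ is complete, and has $\tilde H=1$ for $|z|\ge2$. By Liouville's theorem with logarithmic growth, any harmonic function on $\mathbb C$ bounded below by $s-C$ is constant.

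Put $m_n=\min_{|z|\le2}(u_n-s)$. Apply (5) to $g_n$ and $\tilde g$, with $\rho=e^{u_n-s}$. If infinitely many $p_j$ lie in $\{|z|\le2\}$, then $\inf\rho=e^{m_n}$. Otherwise (5) gives $1\le a(\inf\rho)^2$. In either case,
$$u_n\ge s+\min(m_n,0).\tag{6}$$

Suppose that $m_n\to-\infty$ along a subsequence, and put $v_n=u_n-m_n$. For large $n$, the functions $v_n-s$ are nonnegative, vanish somewhere in $\{|z|\le2\}$, and have locally uniformly bounded Laplacians. Harnack's inequality, applied on each large disc after subtracting a Newtonian potential, shows that they are locally uniformly bounded.

Hence $e^{2u_n}\to0$ locally uniformly. By (2),
$$\Delta v_n\to0,\qquad (v_n)_{zz}-(v_n)_z^2-q_n\to0$$
locally uniformly. By (F2), a subsequence of $v_n$ converges in $C^1_{\rm loc}$. Passing to the limit in distributions gives a harmonic function $v\ge s$ with $v_{zz}-v_z^2=q$. Then $v$ is constant and $q=0$, a contradiction.

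So (6) gives $u_n\ge s-C$. By Lemma 4, a subsequence converges to a $q$-metric with $u\ge s-C$, which is therefore complete.

If this metric were not strict, Lemma 5 would make $u$ harmonic, hence constant. Then $|\beta|\equiv1$ would make $|q|$ constant, and so $q$ would be constant. This contradiction proves the claim. ∎

## References

[A] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938), 359–364.

[BB] M. Bridgeman, K. Bromberg, *Epstein surfaces, W-volume, and the Osgood–Stowe differential*, arXiv:2402.15065.

[E] C. L. Epstein, *Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space* (1984), arXiv:2401.12115.

[EGM] J. M. Espinar, J. A. Gálvez, P. Mira, *Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems*, arXiv:0706.2314.

[GLN] M. d. M. González, Y. Y. Li, L. Nguyen, *Existence and uniqueness to a fully non-linear version of the Loewner–Nirenberg problem*, arXiv:1804.08851.

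[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KS] K. Krasnov, J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008), 637–668.

[L1] F. Labourie, *Problèmes de Monge–Ampère, courbes holomorphes et laminations*, Geom. Funct. Anal. 7 (1997), 496–534.

[L2] F. Labourie, *Un lemme de Morse pour les surfaces convexes*, Invent. Math. 141 (2000), 239–297.

[O] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan 19 (1967), 205–214.

[Q] K. Quinn, *Asymptotically Poincaré surfaces in quasi-Fuchsian manifolds*, arXiv:1811.08828.

[S1] G. Smith, *Hyperbolic Plateau problems*, arXiv:math/0506231, version of May 2011.

[S2] G. Smith, *Möbius structures, hyperbolic ends and k-surfaces in hyperbolic space*, arXiv:2104.03181.

[S3] G. Smith, *On the asymptotic Plateau problem in Cartan–Hadamard manifolds*, arXiv:2107.14670.

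[S4] G. Smith, *Quaternions, Monge–Ampère structures and k-surfaces*, arXiv:2210.02664.

[Y] S.-T. Yau, *A general Schwarz lemma for Kähler manifolds*, Amer. J. Math. 100 (1978), 197–203.
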